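\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{prob}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\ar}{\rightarrow}
\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\End}{\opn{End}}
\newcommand{\Kb}{\mathsf{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
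\newcommand{\eps}{\epsilon}

\title[Derived Morita Equivalence and Localization]
{Derived Morita Equivalence, Localizable Prime Ideals
and the Link Graph of a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yekutieli proved that a derived Morita equivalence between two algebras,
one of which is local or commutative, can be replaced by a Morita
equivalence. We obtain a statement of this kind for arbitrary rings.
A derived Morita equivalence between $A$ and $B$ induces an order
isomorphism between their sets of localizable prime ideals, and
corresponding local rings are Morita equivalent.

If the maximal ideals of $A$ are localizable, then every tilting complex
over $A$ is trivial, that is, a progenerator up to a locally constant
shift. No chain condition and no base field are needed. It is even enough
that every proper ideal stable under higher derivations lie in a
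localizable prime. This determines the derived Picard group and the
dualizing complexes.

For a noetherian ring with the second layer condition there is a converse.
All factor rings have only trivial tilting complexes if and only if no two
distinct maximal ideals are linked, if and only if all maximal ideals are
localizable. Without the second layer condition both equivalences fail.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By Rickard's theorem \cite{Ri1}, the rings derived Morita equivalent to a
ring $A$ are the endomorphism rings of the tilting complexes over $A$.
Some tilting complexes are always present. One can take a progenerator,
split it using central idempotents, and shift the pieces. We call these
{\em trivial}. When there are no others, derived Morita equivalence with
$A$ is the same as Morita equivalence with $A$.

Yekutieli \cite[Theorems 2.3 and 2.7]{Ye1} proved that this is so for local
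algebras and for commutative algebras; see also Rouquier and Zimmermann
\cite{RZ}. The result was extended to simple Goldie algebras by Yekutieli
and Zhang \cite{YZ}, and to Azumaya algebras in \cite{YZ}, \cite{An} and
\cite{Ne}. Wu and Zhu \cite{WZ} treated rings that are finitely presented
over a central subring with the same prime spectrum. All these proofs pass
from local to global, when they need to, by localizing over the center.
In \cite[Problem 4.7]{Ye1} Yekutieli asked whether the derived Picard group
is related to noncommutative localization, and in particular to the link
graph of maximal ideals. We show that Ore localization explains all the
results just quoted, and that for a large class of rings the link graph
gives an exact criterion.

Section 1 contains the definitions. A prime ideal $\fp$ is
{\em localizable} if the elements regular modulo $\fp$ can be inverted, by
left and right fractions, to give a local ring $A_{\fp}$.

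In Section 2 the rings are arbitrary. We prove that {\em a derived Morita
equivalence between $A$ and $B$ induces an order isomorphism
$\fp \mapsto \fp'$ between their sets of localizable primes, and the rings
$A_{\fp}$ and $B_{\fp'}$ are Morita equivalent}
(Theorem \ref{thm:bijection}). For instance, derived Morita equivalent Ore
domains have isomorphic skew fields of fractions.

The global result is in Section 3. {\em If every maximal ideal of $A$ is
localizable, then every tilting complex over $A$ is trivial}
(Theorem \ref{thm:main}). This contains the theorems quoted above. It also
applies to rings that they do not reach, such as integral group rings of
finitely generated nilpotent groups. In fact we only require each proper
ideal stable under higher derivations to lie in a localizable prime. This
allows maximal ideals with infinite cliques, and covers the generic quantum
groups $R_q[G]$. For all these rings we describe the derived Picard group.
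When they are noetherian, dualizing complexes are unique in the same sense
as in commutative algebra.

In Section 4 we ask whether the hypothesis is necessary. The classes of
local, commutative and Azumaya rings are closed under factor rings, and we
look for the largest class with this property. {\em If $A$ is noetherian and
satisfies the second layer condition, then all factor rings of $A$ have only
trivial tilting complexes if and only if no two distinct maximal ideals are
linked, if and only if all maximal ideals are localizable}
(Theorem \ref{thm:links}). This gives an answer to Yekutieli's problem for
noetherian PI rings, enveloping algebras of solvable Lie algebras and
polycyclic group algebras, among others.

One would like the same criterion for all noetherian rings. Section 5 shows
that this is impossible. The absence of links is then not sufficient, and
localizability is not necessary. We do not have an exact criterion in that
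generality.

Several ideas are borrowed. Comparing the top cohomologies of a tilting
complex and of its dual by Nakayama's Lemma goes back to \cite{Ye1} and
\cite{RZ}, and Goldie's theorem was used for a similar purpose in \cite{YZ}.
The formula for $\fp'$ is the classical one for Morita contexts
(cf.\ \cite{Am}). Lemma \ref{lem:stable} rests on the uniqueness of
liftings of tilting complexes (cf.\ \cite{Ri2}). The complex in
Lemma \ref{lem:twoterm} is of the type used by Okuyama \cite{Ok}, and the
rings in Section 5 come from Robson's idealizer construction \cite{Rb}.
A different extension of the commutative case, to complete deformations, is
in \cite{Ye2}; we do not claim to recover it.

\section{Tilting Complexes and Localizable Primes}

Rings are associative with $1$, and modules are right modules unless stated
otherwise. The words ideal, noetherian, Goldie and Ore are meant on both
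sides. A ring is {\em local} if it is simple artinian modulo its Jacobson
radical.

We write $\Kb(A)$ for the homotopy category of bounded complexes of
finitely generated projective $A$-modules. Morphisms between such complexes
are taken in $\Kb(A)$, and we identify $A = \End(A)$. The dual of
$X \in \Kb(A)$ is the complex of left modules $X^{\vee} := \Hom_A(X, A)$.

\begin{dfn}
A complex $T \in \Kb(A)$ is a {\em tilting complex} if $\Hom(T, T[i]) = 0$
for $i \neq 0$, and no proper thick subcategory of $\Kb(A)$ contains $T$.
It is {\em trivial} if
\[ T \cong \bigoplus_{n} (P e_n)[-n] , \]
where $P$ is a progenerator and the $e_n$ are orthogonal central
idempotents of $A$, almost all zero, with sum $1$.
\end{dfn}

For a trivial $T$ we have $\End(T) \cong \End_A(P)$, and this ring is Morita
equivalent to $A$. Note also that if $T$ is any tilting complex and
$A \ar A'$ is a homomorphism to a nonzero ring, then
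$T \otimes_A A' \neq 0$ in $\Kb(A')$.

Two rings are {\em derived Morita equivalent} if the bounded derived
categories of their module categories are equivalent as triangulated
categories. We use the next result in place of this definition.

\begin{thm}[{Rickard, \cite[Theorem 6.4]{Ri1}}] \label{thm:rickard}
The rings $A$ and $B$ are derived Morita equivalent if and only if
$B \cong \End(T)$ for a tilting complex $T$ over $A$. In that case there is
an equivalence of triangulated categories $\Kb(A) \ar \Kb(B)$ sending $T$
to $B$.
\end{thm}

\begin{lem} \label{lem:top}
Let $X \in \Kb(A)$, and suppose $\HH^i X = 0$ for $i > n$.
\begin{enumerate}
\item The module $\HH^n X$ is finitely generated. For any ring homomorphism
$A \ar A'$ we have $\HH^n(X \otimes_A A') = \HH^n X \otimes_A A'$, and
$\HH^i(X \otimes_A A') = 0$ for $i > n$.
\item If also $\HH^j X^{\vee} = 0$ for $j > -n$, then $X \cong P[-n]$ with
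$P$ finitely generated projective.
\end{enumerate}
\end{lem}

\begin{proof}
Splitting off contractible summands from the top, we may assume $X^i = 0$
for $i > n$. This gives part 1. For part 2 first do the same to $X^{\vee}$,
so that $X^i = 0$ for $i < n$, and then split from the top.
\end{proof}

\begin{dfn} \label{dfn:loc}
An ideal $\fp$ of $A$ is a {\em localizable prime} if it is the inverse
image of the Jacobson radical under a homomorphism $\phi : A \ar A'$ to a
local ring, with the following properties. Here $\CC$ is the set of
$c \in A$ for which $\phi(c)$ is a unit.
\begin{enumerate}
\rmitem{i} Each element of $A'$ can be written as $\phi(a) \phi(c)^{-1}$,
and as $\phi(c')^{-1} \phi(a')$, with $a, a' \in A$ and $c, c' \in \CC$.
\rmitem{ii} If $\phi(a) = 0$ then $a c = 0 = c' a$ for some
$c, c' \in \CC$.
\end{enumerate}
\end{dfn}

Let $K$ be the quotient of $A'$ by its radical. By (i) the ring $A / \fp$ is
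a left and right order in the simple artinian ring $K$. So it is a prime
Goldie ring, and $\CC$ is the set $\CC(\fp)$ of elements regular modulo
$\fp$. Thus $A'$ is the left and right ring of fractions with respect to
$\CC(\fp)$, and we denote it by $A_{\fp}$. When $A$ is noetherian, a prime
$\fp$ is localizable precisely when $\CC(\fp)$ is an Ore set.

We use the standard facts on fractions (see \cite{GW} or \cite{MR}).
The ring $A_{\fp}$ is flat over $A$ on both sides. If $M$ is an $A$-module,
then finitely many elements of $M \otimes_A A_{\fp}$ are moved into the
image of $M$ by a single $c \in \CC(\fp)$. Finitely many elements of the
kernel of $M \ar M \otimes_A A_{\fp}$ are killed by a single
$c \in \CC(\fp)$. The same holds for left modules.

\begin{lem} \label{lem:prime}
Let $\fp$ be a localizable prime, and let $K$ be as above. If $x$ is a
nonzero element of a $K$-module and $0 \neq y \in K$, then $x a y \neq 0$
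for some $a \in A$.
\end{lem}

\begin{proof}
Since $K$ is semisimple we may apply a linear form and assume $x \in K$.
Write $x = c^{-1} x_0$ and $y = y_0 d^{-1}$ with
$c, d, x_0, y_0 \in A / \fp$. Then $x_0 (A / \fp) y_0 \neq 0$, because
$A / \fp$ is a prime ring.
\end{proof}

\section{Local Morita Equivalence}

In this section $A$ is any ring, $T$ is a tilting complex over it, and
$B := \End(T)$. For $n \in \ZZ$ let
\[ U_n := \Hom(A, T[n]) = \HH^n T , \qquad
V_n := \Hom(T[n], A) = \HH^{-n} T^{\vee} . \]
The first is a $B$-$A$-bimodule and the second is an $A$-$B$-bimodule.
Composition gives ideals $U_n V_n \subset B$ and
\[ \ft_n := V_n U_n \subset A , \qquad \ft := \sum_n \ft_n . \]
So $\ft_n$ consists of the endomorphisms of $A$ that factor through a finite
direct sum of copies of $T[n]$. Almost all $\ft_n$ are zero. As
$U_m V_n \subset \Hom(T[n], T[m])$, we have
\begin{equation} \label{eqn:orth}
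U_m \ft_n = 0 \quad \text{and} \quad \ft_m \ft_n = 0
\qquad \text{for } m \neq n .
\end{equation}

A priori the complex $T \otimes_A A_{\fp}$ need not be tilting, since the
localization is not central. So we cannot quote the known result for local
rings. Instead we build morphisms $T \ar T[i]$ over $A$ itself.

\begin{thm} \label{thm:degree}
Let $\fp$ be a localizable prime of $A$. Then
$T \otimes_A A_{\fp} \cong P[-n]$ for a progenerator $P$ over $A_{\fp}$ and
an integer $n = n(\fp)$. Moreover $n(\fp)$ is the only integer $n$ such that
$\ft_n \not\subset \fp$.
\end{thm}

\begin{proof}
Let $K$ be the simple artinian quotient of $A_{\fp}$. Put
$T' := T \otimes_A A_{\fp}$ and $\bar{T} := T \otimes_A K$. We know that
$T' \neq 0$. Let $t$ be the top degree in which $T'$ has cohomology, and let
$-b$ be the top degree in which its dual over $A_{\fp}$ has cohomology. By
flatness these two cohomology modules are $U_t \otimes_A A_{\fp}$ and
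$A_{\fp} \otimes_A V_b$. Lemma \ref{lem:top}(1) and Nakayama's Lemma give
\begin{equation} \label{eqn:ends}
\HH^t \bar{T} = U_t \otimes_A K \neq 0 , \qquad
\Hom_K(\HH^b \bar{T}, K) = K \otimes_A V_b \neq 0 .
\end{equation}
Choose $u \in U_t$ and $v \in V_b$ whose images $\bar{u}$ and $\bar{v}$ in
these modules are nonzero. Choose $z \in \HH^b \bar{T}$ with
$\bar{v}(z) \neq 0$. By Lemma \ref{lem:prime} there is $a \in A$ such that
$\bar{u} a \bar{v}(z) \neq 0$. This element is the image of $z$ under the
map $\HH^b \bar{T} \ar \HH^t \bar{T}$ induced by
\[ T[b] \xrightarrow{v} A \xrightarrow{a} A \xrightarrow{u} T[t] . \]
Hence $\Hom(T[b], T[t]) \neq 0$, and so $b = t$. Call this integer $n$.

By Lemma \ref{lem:top}(2) we get $T' \cong P[-n]$, with $P$ a nonzero
finitely generated projective module. The trace ideal of $P$ is not in the
radical of $A_{\fp}$, by Nakayama's Lemma. So it is all of $A_{\fp}$, and
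$P$ is a progenerator.

According to (\ref{eqn:ends}) the image of $V_n$ generates the dual of
$\HH^n \bar{T}$. Therefore some $v' \in V_n$ has
$\bar{v}'(\bar{u}) \neq 0$, which means $v' u \notin \fp$. Thus
$\ft_n \not\subset \fp$. For $m \neq n$ we have $\ft_m \subset \fp$ by
(\ref{eqn:orth}), since $\fp$ is prime.
\end{proof}

Nothing is assumed about $B$, but it inherits the localization.

\begin{thm} \label{thm:bijection}
Let $\fp$ be a localizable prime of $A$, and let $P$ and $n$ be as in
Theorem \textup{\ref{thm:degree}}. Then
\[ \fp' := \{ b \in B \mid V_n b \, U_n \subset \fp \} \]
is a localizable prime of $B$, and $B_{\fp'} \cong \End_{A_{\fp}}(P)$.
In particular $A_{\fp}$ and $B_{\fp'}$ are Morita equivalent. The map
$\fp \mapsto \fp'$ is an isomorphism between the sets of localizable primes
of $A$ and of $B$, ordered by inclusion.
\end{thm}

We fix some notation for the proof. Write $U := U_n$, $V := V_n$ and
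$B' := \End_{A_{\fp}}(P)$. Let $\Phi$ be the functor
$- \otimes_A A_{\fp}$, and identify $\Phi(T[n]) = P$. Then $\Phi$ gives a
ring homomorphism $\psi : B \ar B'$, and isomorphisms
\[ U \otimes_A A_{\fp} \cong P , \qquad
A_{\fp} \otimes_A V \cong P^{*} := \Hom_{A_{\fp}}(P, A_{\fp}) . \]
A bar denotes the further base change to $K$. Since $P$ is a progenerator,
$B'$ is a local ring with simple artinian quotient $\End_K(\bar{P})$.
So $\psi(b)$ is a unit as soon as $\bar{b}$ is injective on $\bar{P}$.

\begin{lem} \label{lem:units}
Let $W \subset U$ be a right $A$-submodule whose image generates $\bar{P}$
over $K$. Let $W' \subset V$ be a left $A$-submodule whose image generates
$\Hom_K(\bar{P}, K)$. Then the additive subgroup $W W'$ of $B$ contains an
element $s$ such that $\psi(s)$ is a unit.
\end{lem}

\begin{proof}
Choose $s \in W W'$ for which $\opn{Ker} \bar{s}$ has the least length.
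Suppose there is a nonzero $z \in \opn{Ker} \bar{s}$. Then $\bar{s}$ is not
surjective, so some nonzero submodule $L \subset \bar{P}$ has
$L \cap \opn{Im} \bar{s} = 0$. Clearing denominators in a nonzero element of
$L$, we find $w \in W$ with $0 \neq \bar{w} \in L$. There is also
$w' \in W'$ with $\bar{w}'(z) \neq 0$. By Lemma \ref{lem:prime} we can
choose $a \in A$ such that $y := w a w'$ satisfies $\bar{y}(z) \neq 0$.
The image of $\bar{y}$ lies in $L$. Hence
\[ \opn{Ker}(\bar{s} + \bar{y}) =
\opn{Ker} \bar{s} \cap \opn{Ker} \bar{y}
\subsetneqq \opn{Ker} \bar{s} . \]
As $s + y \in W W'$, this contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of the theorem]
We check that $\psi$ satisfies Definition \ref{dfn:loc}. Choose
$u_1, \ldots, u_r \in U$ whose images generate $P$. For any
$c \in \CC(\fp)$, Lemma \ref{lem:units} applies to $W = \sum_j u_j c A$ and
$W' = V$. It gives an element
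\[ s_c = \sum_j u_j c \, v_j \in B , \qquad v_j \in V , \]
such that $\psi(s_c)$ is a unit.

Let $\beta \in B'$. There are $c \in \CC(\fp)$ and $u'_j \in U$ with
$\beta \Phi(u_j c) = \Phi(u'_j)$ for all $j$. Then
$\beta \psi(s_c) = \psi(\sum_j u'_j v_j)$, so $\beta$ is a right fraction.
Next let $b \in B$ satisfy $\psi(b) = 0$. Then $\Phi(b u_j) = 0$, so there
is $c \in \CC(\fp)$ with $b u_j c = 0$ for all $j$. Hence $b s_c = 0$.

For the left-hand conditions choose $v_1, \ldots, v_r \in V$ whose images
generate $P^{*}$. Apply the lemma to $W = U$ and $W' = \sum_j A c v_j$,
getting $s_c = \sum_j u_j c \, v_j$ with new elements $u_j \in U$. If $c$
clears the left denominators of all $\Phi(v_j) \beta$, then
$\psi(s_c) \beta \in \psi(B)$. If $c v_j b = 0$ for all $j$, then
$s_c b = 0$.

So $\{ b \in B \mid \bar{b} = 0 \}$ is a localizable prime, with local ring
$B'$. It equals $\fp'$, because the images of $U$ and $V$ generate $\bar{P}$
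and its dual.

By Theorem \ref{thm:rickard} we may identify $\Kb(A)$ with $\Kb(B)$, in such
a way that $T$ becomes $B$. Then $A$ becomes a tilting complex over $B$ with
endomorphism ring $A$. In this situation the roles of $U_m$ and $V_m$ are
played by $V_{-m}$ and $U_{-m}$. Lemma \ref{lem:units} shows that
$U V \not\subset \fp'$. So the integer attached to $\fp'$ by
Theorem \ref{thm:degree} is $-n$, and
\[ (\fp')' = \{ a \in A \mid U a V \subset \fp' \} =
\{ a \in A \mid \ft_n a \, \ft_n \subset \fp \} = \fp . \]
The last equality holds because $\fp$ is prime and
$\ft_n \not\subset \fp$. By symmetry the two constructions are mutually
inverse.

Finally let $\fp \subset \fq$ be localizable primes. Then
$\ft_{n(\fq)} \not\subset \fp$, so
\begin{equation} \label{eqn:const}
n(\fp) = n(\fq) ,
\end{equation}
and therefore $\fp' \subset \fq'$. The inverse map preserves inclusions for
the same reason.
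\end{proof}

\begin{cor} \label{cor:goldie}
Derived Morita equivalent semiprime Goldie rings have Morita equivalent
classical quotient rings. Derived Morita equivalent Ore domains have
isomorphic skew fields of fractions.
\end{cor}

\begin{proof}
The minimal primes of a semiprime Goldie ring are localizable, and their
local rings are the simple factors of the classical quotient ring. They are
the minimal elements of the set of localizable primes, so they correspond to
each other in Theorem \ref{thm:bijection}. Morita equivalent skew fields
are isomorphic.
\end{proof}

\section{Trivial Tilting Complexes and the Derived Picard Group}

A {\em higher derivation} of $A$ is a ring homomorphism
$\sigma : A \ar A[\eps] / (\eps^{m + 1})$, for some $m \geq 1$, such that
$\sigma(a) \equiv a$ modulo $\eps$. We call an ideal $\fa$ {\em stable} if,
for every such $\sigma$ and every $a \in \fa$, all coefficients of
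$\sigma(a)$ lie in $\fa$. The case $m = 1$ is stability under derivations.

\begin{thm} \label{thm:main}
Let $A$ be a ring in which every proper stable ideal is contained in a
localizable prime. This holds in particular if all maximal ideals of $A$ are
localizable. Then every tilting complex over $A$ is trivial, and every ring
derived Morita equivalent to $A$ is Morita equivalent to $A$.
\end{thm}

The proof uses two lemmas on the ideal $\ft$ of a tilting complex $T$.

\begin{lem} \label{lem:trivial}
If $\ft = A$ then $T$ is trivial.
\end{lem}

\begin{proof}
Write $1 = \sum_n e_n$ with $e_n \in \ft_n$. By (\ref{eqn:orth}) we have
$x = e_n x = x e_n$ for $x \in \ft_n$. It follows that the $e_n$ are
orthogonal idempotents. They are central, since
$a e_n = e_n a e_n = e_n a$ for $a \in A$.

The endomorphism $e_n$ of $A$ factors through $T[n]^{r}$ for some $r$. So
$e_n A$ is a direct summand of $T[n]^{r}$, and hence
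\[ \Hom(e_n A, T[m]) = 0 = \Hom(T[m], e_n A) \quad \text{for } m \neq n . \]
By Lemma \ref{lem:top}(2), $T e_n \cong P_n[-n]$ with $P_n$ finitely
generated projective. Moreover $e_n A$ is a direct summand of $P_n^{r}$.
Thus $P := \bigoplus_n P_n$ is a progenerator, and
$T \cong \bigoplus_n (P e_n)[-n]$.
\end{proof}

\begin{lem} \label{lem:stable}
The ideals $\ft_n$ are stable.
\end{lem}

\begin{proof}
Let $\sigma : A \ar \Lambda := A[\eps] / (\eps^{m + 1})$ be a higher
derivation, and let $\iota : A \ar \Lambda$ be the inclusion. Let $X$ and
$Y$ be the complexes in $\Kb(\Lambda)$ induced from $T$ along $\iota$ and
$\sigma$ respectively. Both reduce to $T$ modulo $\eps$.

Regard $Y$ as a complex of $A$-modules via $\iota$. The subquotients
$\eps^j Y / \eps^{j + 1} Y$, $0 \leq j \leq m$, are isomorphic to $T$. So
there is no nonzero morphism $T \ar \eps Y[1]$ in the derived category of
$A$, and the identity $T \ar Y / \eps Y$ lifts to a morphism $T \ar Y$.
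Its $\Lambda$-linear extension $X \ar Y$ is a quasi-isomorphism modulo
$\eps$. As $\eps$ is nilpotent, $X \cong Y$ in $\Kb(\Lambda)$.

Now take $u \in U_n$ and $v \in V_n$. Inducing along $\sigma$ we see that
the endomorphism $\sigma(v u)$ of $\Lambda$ factors through
$Y[n] \cong X[n]$. But
\[ \Hom(\Lambda, X[n]) = \bigoplus_{j = 0}^{m} U_n \eps^j , \qquad
\Hom(X[n], \Lambda) = \bigoplus_{j = 0}^{m} V_n \eps^j . \]
So the coefficients of $\sigma(v u)$ lie in $V_n U_n$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $T$ be a tilting complex. The ideal $\ft$ is stable by
Lemma \ref{lem:stable}, and it lies in no localizable prime by
Theorem \ref{thm:degree}. Hence $\ft = A$, and $T$ is trivial by
Lemma \ref{lem:trivial}. The last assertion follows from
Theorem \ref{thm:rickard}.
\end{proof}

\begin{exa}
Suppose $A$ has a central subring $Z$ such that $A \otimes_Z Z_{\fq}$ is
local for every $\fq \in \opn{Spec} Z$. Then each maximal ideal $\fm$ of $A$
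is localizable, as one sees by taking $\fq = \fm \cap Z$. This covers
commutative rings, Azumaya algebras and the rings of \cite{WZ}. The maximal
ideal of a local ring, or of a simple Goldie ring, is also localizable.
So we recover \cite[Theorems 2.3 and 2.7]{Ye1} and the extensions listed in
the Introduction, with no base field.
\end{exa}

\begin{exa}
If $A$ is noetherian and each of its ideals is generated by a centralizing
sequence, then all primes of $A$ are localizable \cite[Section 4.2]{MR}.
Examples are the enveloping algebras of finite dimensional nilpotent Lie
algebras, and the integral group rings of finitely generated nilpotent
groups \cite{Rs}. Localizing over the center does not produce local rings
here. For the complex Heisenberg algebra it produces rings with the Weyl
algebra as a factor.
\end{exa}

In the next corollary the tilting complexes are not assumed to be graded.

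\begin{cor} \label{cor:graded}
Let $A$ be a ring graded by $\ZZ^r$. Suppose each ideal that is maximal
among proper graded ideals is a localizable prime. Then every tilting
complex over $A$ is trivial.
\end{cor}

\begin{proof}
It suffices to show that a stable ideal $\fa$ is graded, and we may treat
one coordinate of $\ZZ^r$ at a time. The rule $a \mapsto (1 + \eps)^d a$,
for $a$ of degree $d$, defines a higher derivation for every $m$. So if
$\sum_d a_d \in \fa$, with $a_d$ of degree $d$, then
$\sum_d (1 + \eps)^d a_d = 0$ in $(A / \fa)[[\eps]]$. The series
$(1 + \eps)^d$, $d \in \ZZ$, are linearly independent over $A / \fa$. Hence
$a_d \in \fa$ for all $d$.
\end{proof}

Now let $A$ be an algebra over a field $k$. The derived Picard group
$\opn{DPic}_k(A)$ consists of the isomorphism classes of invertible
complexes of $k$-central bimodules \cite[Section 3]{Ye1}. Let $\Gamma(A)$ be
the group of locally constant functions $\opn{Spec} \mathrm{Z}(A) \ar \ZZ$,
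where $\mathrm{Z}(A)$ is the center. The group $\opn{Pic}_k(A)$ of
invertible bimodules acts on $\mathrm{Z}(A)$, and hence on $\Gamma(A)$.

\begin{cor} \label{cor:dpic}
Suppose the $k$-algebra $A$ satisfies the hypothesis of
Theorem \textup{\ref{thm:main}}.
\begin{enumerate}
\item $\opn{DPic}_k(A) \cong \Gamma(A) \rtimes \opn{Pic}_k(A)$. If $A$ is
indecomposable this group is $\ZZ \times \opn{Pic}_k(A)$.
\item Assume $A$ is noetherian and indecomposable, and let $R_1$ and $R_2$
be dualizing complexes over $A$. Then $R_2 \cong R_1 \otimes_A P[n]$ for an
invertible bimodule $P$ and an integer $n$.
\end{enumerate}
\end{cor}

\begin{proof}
1.\ Let $T$ be an invertible complex of bimodules. As a complex of right
modules it is isomorphic to a tilting complex, and left multiplication gives
$A \cong \End(T)$ \cite[Theorem 1.6 and Corollary 1.7]{Ye1}. This tilting
complex is trivial; let $e_n$ be its idempotents. The decomposition
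$T = \bigoplus_n T e_n$ is one of complexes of bimodules, and $T e_n$ has
cohomology only in degree $n$. So
\[ T \cong P \otimes_A \Bigl( \bigoplus_n e_n A[-n] \Bigr) ,
\qquad P := \bigoplus_n \HH^n T , \]
in the derived category of bimodules. Here $P$ is a right progenerator with
endomorphism ring $A$, so it is invertible. Both $P$ and the $e_n$ are
determined by $T$. The complexes $\bigoplus_n e_n A[-n]$ form a subgroup
isomorphic to $\Gamma(A)$, and conjugation by $P$ acts on it through the
center.

2.\ By \cite[Theorem 4.5]{Ye1} we have
$R_2 \cong R_1 \otimes_A^{\mathrm{L}} T$ for some
$T \in \opn{DPic}_k(A)$. Now use part 1.
\end{proof}

\section{The Link Graph of Maximal Ideals}

In this section $A$ is noetherian. Recall that there is a {\em link}
$\fp \rightsquigarrow \fq$ between two primes if the bimodule
$(\fp \cap \fq) / \fp \fq$ has a nonzero quotient that is torsion-free over
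$A / \fp$ on the left and over $A / \fq$ on the right. The connected
components of the resulting graph are the {\em cliques}.

For the definition of the {\em second layer condition}, which we impose on
both sides, see \cite{Ja} or \cite{GW}. It holds for noetherian PI rings,
fully bounded noetherian rings, enveloping algebras of finite dimensional
solvable Lie algebras and polycyclic group algebras. It also holds if $A$ is
{\em normally separated}, meaning that for all primes
$\fp \subsetneqq \fq$ the ideal $\fq / \fp$ contains a nonzero normal
element of $A / \fp$. We need the condition only through the following
results of Jategaonkar; see \cite[Chapters 7 and 8]{Ja} or
\cite[Chapter 14]{GW}.

\begin{thm}[Jategaonkar] \label{thm:jat}
Let $A$ be a noetherian ring with the second layer condition.
\begin{enumerate}
\item If $\fp \rightsquigarrow \fq$, then $A / \fp$ and $A / \fq$ have the
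same classical Krull dimension.
\item If the clique of $\fp$ is $\{ \fp \}$, then $\fp$ is localizable.
\end{enumerate}
\end{thm}

Here is the converse to Theorem \ref{thm:main}.

\begin{thm} \label{thm:links}
Consider the following conditions on a noetherian ring $A$.
\begin{enumerate}
\rmitem{i} Every maximal ideal of $A$ is localizable.
\rmitem{ii} Every tilting complex over every factor ring of $A$ is trivial.
\rmitem{iii} $\fm \fn = \fn \fm$ for all maximal ideals $\fm$ and $\fn$.
\rmitem{iv} There is no link between distinct maximal ideals.
\end{enumerate}
Then \textup{(i)} $\Rightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(iii)}
$\Leftrightarrow$ \textup{(iv)}. If $A$ satisfies the second layer
condition, all four conditions are equivalent.
\end{thm}

The nontrivial tilting complexes come from the next lemma.

\begin{lem} \label{lem:twoterm}
Let $Q$ be a finitely generated projective $A$-module with trace ideal
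$\fa$. Suppose $\fa \neq A$, and the left annihilator of $\fa$ is zero.
Then $A$ has a nontrivial tilting complex.
\end{lem}

\begin{proof}
Since $A$ is noetherian there is a map $f : Q^r \ar A$ with image $\fa$.
Let
\[ T := \bigl( Q^r \oplus Q \xrightarrow{d = (f, 0)} A \bigr) , \]
placed in degrees $-1$ and $0$. The thick subcategory generated by $T$
contains $Q$ and the cone of $f$, so it contains $A$.

A morphism $T \ar T[1]$ is given by a map $Q^{r + 1} \ar A$. Its image lies
in $\fa$, so it factors through $d$, and the morphism is null-homotopic.
A morphism $T \ar T[-1]$ is given by a map $g : A \ar Q^{r + 1}$ with
$g d = 0$. Then $g(1) \fa = 0$. As $Q^{r + 1}$ embeds in a free module,
$g = 0$. So $T$ is tilting.

If $T$ were trivial then $\HH^0 T = A / \fa$ would be projective. We would
get $\fa = e A$ for an idempotent $e \neq 1$, and $(1 - e) \fa = 0$. This
is excluded.
\end{proof}

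\begin{proof}[Proof of the theorem]
(i) $\Rightarrow$ (ii): The Ore condition passes to factor rings, so (i)
does too. Now apply Theorem \ref{thm:main}.

\medskip \noindent
(iii) $\Leftrightarrow$ (iv): Let $\fm \neq \fn$ be maximal ideals. Then
$\fm \cap \fn = \fm \fn + \fn \fm$. So they commute if and only if both
products equal $\fm \cap \fn$. It remains to see that
$N := (\fm \cap \fn) / \fm \fn$ is torsion-free on both sides. Its torsion
submodule over $A / \fn$ is a sub-bimodule, finitely generated on the left.
Hence it is killed by a single regular element of $A / \fn$. Since $A / \fn$
is simple, this submodule is zero. The other side is symmetric.

\medskip \noindent
(ii) $\Rightarrow$ (iii): Suppose (iii) fails. Then
$\fm \fn \neq \fm \cap \fn$ for some distinct maximal ideals. Passing to a
factor ring we may assume $\fm \fn = 0$ and $N = \fm \cap \fn \neq 0$.
Choose $e \in \fm$ with $1 - e \in \fn$. Then $a = a e$ for all
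$a \in \fm$. So $e$ is idempotent, $\fm = A e$, and $\fm$ is the trace ideal
of $e A$.

Let $\fa$ be the left annihilator of $\fm$. It is an ideal, and
$\fa \cap \fm = (\fa \cap \fm) e = 0$. If $\fa \neq 0$ then
$\fa + \fm = A$, and so $N = \fa N + \fm N = 0$. Therefore $\fa = 0$, and
Lemma \ref{lem:twoterm} with $Q = e A$ shows that (ii) fails.

\medskip \noindent
(iv) $\Rightarrow$ (i), assuming the second layer condition:
By Theorem \ref{thm:jat}(1), a prime linked to or from a maximal ideal $\fm$
is maximal. So the clique of $\fm$ is $\{ \fm \}$, and
Theorem \ref{thm:jat}(2) applies.
\end{proof}

\begin{rem}
Let $A$ be a finitely generated noetherian PI algebra over an algebraically
closed field $k$. Then the link graph is detected by derived Picard groups
alone. Namely, conditions (i)--(iv) hold if and only if
$\opn{DPic}_k(\bar{A}) = \Gamma(\bar{A}) \rtimes \opn{Pic}_k(\bar{A})$ for
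every factor ring $\bar{A}$. One direction is Corollary \ref{cor:dpic}.
For the other let $\fm \rightsquigarrow \fn$ be distinct maximal ideals.
The rings $A / \fm$ and $A / \fn$ are matrix algebras over $k$. Dividing
$A / \fm \fn$ by a maximal sub-bimodule of $(\fm \cap \fn) / \fm \fn$, we get
an algebra Morita equivalent to the upper triangular $2 \times 2$ matrices.
Over this algebra the shift has a cube root in the derived Picard group
\cite[Corollary 6.6]{Ye1}. It has none in $\ZZ \times \opn{Pic}_k$.
\end{rem}

The ring $A$ itself can have only trivial tilting complexes even if some of
its maximal ideals are linked.

\begin{exa}
Let $A = R_q[G]$ be the quantized function algebra of a simply connected
complex semisimple group, with $q$ an indeterminate. It is graded by two
copies of the weight lattice. By Brown and Goodearl \cite{BG}, $A$ is a
noetherian ring with the second layer condition, and linked primes are
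conjugate under an automorphism acting by a scalar on each homogeneous
component. An ideal that is maximal among proper graded ideals is prime,
because the grading group can be totally ordered. It is fixed by all such
automorphisms, so it is localizable by Theorem \ref{thm:jat}(2).
By Corollary \ref{cor:graded} every tilting complex over $R_q[G]$ is
trivial.
\end{exa}

\section{Rings Without the Second Layer Condition}

In this section $k$ is an algebraically closed field of characteristic $0$.
We show that for general noetherian rings neither of the implications
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) of Theorem \ref{thm:links} can be
reversed. For the second one a classical ring suffices.

\begin{exa}
Let $D = k \langle x, \partial \rangle$ be the first Weyl algebra, and let
$A := k + x D$. This is a hereditary noetherian domain. Its only nonzero
proper ideal is $\fm = x D$, and $\fm^2 = \fm$ (see \cite{Rb} or
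\cite[Section 5.5]{MR}). So (iii) holds. But $\fm$ is a finitely generated
projective module, and being idempotent it is its own trace ideal.
By Lemma \ref{lem:twoterm}, $A$ has a nontrivial tilting complex.
\end{exa}

For the first implication we start from the Jordan plane
\[ S := k \langle x, y \rangle / (y x - x y - x^2) . \]
This is a graded noetherian domain in which $x$ is normal. The ring
$S[x^{-1}]$ is simple, so each nonzero ideal of $S$ contains a power of $x$.
The primes of $S$ are $0$, $x S$ and the maximal ideals
$\fn_{\lambda} := (x, y - \lambda)$, $\lambda \in k$. Thus $S$ is normally
separated.

\begin{lem} \label{lem:jordan}
The maximal ideals of $S$, and of its factor rings, are localizable.
\end{lem}

\begin{proof}
We have $[S, x^j S] \subset x^{j + 1} S$ for all $j \geq 0$. So in
$\bar{S} := S / x^2 S$ every inner derivation has square zero. Hence
$c^2 a \in \bar{S} c$ and $a c^2 \in c \bar{S}$ for all $a, c \in \bar{S}$,
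and every multiplicative subset of $\bar{S}$ is Ore. By
Theorem \ref{thm:links} the maximal ideals of $\bar{S}$ commute. Since
$\fn_{\lambda} \fn_{\mu} \supset x^2 S$, those of $S$ commute too. Now use
Theorem \ref{thm:links} again, for $S$, and pass to factor rings.
\end{proof}

\begin{prop} \label{prop:example}
Let $\fm := (1 - x) \fn_0$ and $A := k + \fm \subset S$. Then $A$ is a
noetherian domain, and its maximal ideal $\fm$ is not localizable.
Nevertheless every tilting complex over every factor ring of $A$ is trivial.
\end{prop}

\begin{proof}
Note that $\fm$ is a right ideal of $S$. Apply the anti-automorphism
$x \mapsto x$, $y \mapsto -y$ of $S$, and then conjugate by $1 - x$ in the
skew field of fractions. This gives an anti-automorphism of $A$ that
preserves $\fm$. So it will be enough to argue on one side.

\medskip \noindent
{\em Step 1: $A$ is noetherian.}
The $S$-module $\Delta := S / (1 - x) S$ has as basis the classes $\delta_j$
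of $y^j$, $j \geq 0$, and
\[ \delta_j (x - 1) \in j \delta_{j - 1} + \sum_{i < j - 1} k \delta_i . \]
So $x - 1$ is locally nilpotent on $\Delta$, with kernel $k \delta_0$. It
follows that $\Delta$ is simple, with $\End_S(\Delta) = k$. Also
$\delta_1 \fm \supset \delta_1 (1 - x) x S = \Delta$. The composition
factors of $S / \fm$ are $\Delta$ and $k$, and both are cyclic over $A$.
Hence $S$ is a finitely generated right $A$-module.

Let $\fr$ be a right ideal of $A$. Then $\fr \fm$ is a right ideal of $S$,
so it is finitely generated over $A$. The quotient $\fr / \fr \fm$ embeds in
$\Hom_S(S / \fm, S / \fr \fm)$. This space is finite dimensional, since the
socle of $S / \fr \fm$ has finite length and the composition factors of
$S / \fm$ have endomorphism ring $k$. So $\fr$ is finitely generated.

\medskip \noindent
{\em Step 2: $\fm$ is not localizable.}
Otherwise the elements of $\Delta$ killed by some member of
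$\CC(\fm) = A \setminus \fm$ would form an $A$-submodule. It would contain
$\delta_1$, because $\delta_1 \in \delta_1 \fm$. So it would contain
$\delta_0 \in \delta_1 \fm$. But $\delta_0 \fm = 0$, so $\delta_0 c \neq 0$
for all $c \in A \setminus \fm$.

\medskip \noindent
{\em Step 3: proper factor rings.}
Let $\fa$ be a nonzero ideal of $A$. Then $S \fa \fm$ is a nonzero ideal of
$S$, so it contains $x^{j - 1} S$ for some $j \geq 1$. Hence
\[ \fa \supset \fm \fa \fm = \fm (S \fa \fm) \supset (1 - x) x^j S . \]
As $1 - x$ is a unit modulo $x^j S$, the map $A \ar S / x^j S$ is
surjective with kernel $(1 - x) x^j S$. So $A / \fa$ is a factor ring of
$S / x^j S$. Its tilting complexes are trivial by Lemma \ref{lem:jordan} and
Theorem \ref{thm:main}, and its simple modules are one dimensional.
We also see that the maximal ideals of $A$ are the ideals
$A \cap \fn_{\lambda}$, with $\fm = A \cap \fn_0$.

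\medskip \noindent
{\em Step 4: the other maximal ideals are localizable.}
Let $\lambda \neq 0$, and let $S'$ be the localization of $S$ at
$\fn_{\lambda}$. We check Definition \ref{dfn:loc} for the inclusion
$A \ar S'$. The element $w := (1 - x) y \in \fm$ is a unit of $S'$.
Take $q \in S'$. If $q = c^{-1} s$ with $c, s \in S$, then
$q = (w c)^{-1} (w s)$, and $w c, w s \in A$. For the other side write
$w^{-1} q = s c^{-1}$ and $w^{-1} = s' c^{-1}$, with $s, s', c \in S$ and a
common denominator $c$. Then $c = w s' \in A$ and $q = (w s) c^{-1}$.

\medskip \noindent
{\em Step 5: tilting complexes over $A$.}
Let $T$ be one, and use the notation of Section 2. The prime $0$ is
localizable. After a shift we may assume $n(0) = 0$, so $\ft_0 \neq 0$.
By (\ref{eqn:const}), $n(\fp) = 0$ for every localizable prime $\fp$.
Let $t \geq 0$ be the largest integer with $U_t \neq 0$, and let $b \leq 0$
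be the smallest integer with $V_b \neq 0$.

We claim that $U_t \neq U_t \fm$. If $t = 0$, then some $v \in V_0$ maps
$U_0$ onto a nonzero right ideal $\fr$. We have $\fr \neq \fr \fm$, since
$\bigcap_j \fm^j \subset \bigcap_j \fn_0^j = 0$, and the claim follows.
If $t > 0$, then $U_t \ft_0 = 0$ by (\ref{eqn:orth}). By Step 3 the finitely
generated module $U_t$ has a quotient $A / \fn$, with $\fn$ a maximal ideal.
Then $\HH^t(T \otimes_A A / \fn) \neq 0$ by Lemma \ref{lem:top}(1). By
Theorem \ref{thm:degree} the ideal $\fn$ is not localizable, so $\fn = \fm$
by Step 4. This proves the claim.

Applying the claim to $T^{\vee}$ we also get $V_b \neq \fm V_b$. Choose
$u \in U_t \setminus U_t \fm$ and $v \in V_b \setminus \fm V_b$. By
Lemma \ref{lem:top}(1) the morphism $u v : T[b] \ar T[t]$ is nonzero after
tensoring with the field $A / \fm$. So $t = b = 0$, and $T$ is isomorphic to
a finitely generated projective module $P$, by Lemma \ref{lem:top}(2).
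If $\fa$ is the trace ideal of $P$, then $T \otimes_A A / \fa = 0$, and
hence $\fa = A$. So $P$ is a progenerator.
\end{proof}

\begin{prob}
For general noetherian rings, condition (ii) of Theorem \ref{thm:links} lies
strictly between localizability of the maximal ideals and the absence of
links between them. Can it be expressed in terms of the ideals of $A$ alone?
\end{prob}

\end{document}
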